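# Multivariate uncoupled regression: minimax rates for optimal transport maps under measurement noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** In uncoupled regression, a monotone function must be estimated from noisy responses that cannot be matched to their covariates. Rigollet and Weed showed that on the line the problem reduces to Wasserstein deconvolution and has minimax rate $\log\log n/\log n$. We treat every dimension $d\ge2$, where monotone functions are gradients of convex functions, and assume nothing about the function except boundedness. The problem turns out to be strictly harder than deconvolution. For Gaussian noise, the minimax rate in $L^p$ is exactly $(\log\log n/\log n)^{1/2}$ when $p<2$, and is $(\log n)^{-1/p}$ up to powers of $\log\log n$ when $p\ge2$. For ordinary smooth noise of order $\beta\ge 2$ we find the minimax exponent for every $p$; in $L^2$ it is $1/(4\beta+d)$. The upper bounds come from a localized stability inequality for optimal transport maps.

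## 1. Introduction

Optimal transport provides a notion of monotonicity in any dimension. By Brenier's theorem [Bre91], a density $\rho$ on $\mathbb R^d$ is pushed forward to a compactly supported measure $\mu$ by a unique gradient of a convex function, which we denote by $T_\mu$. A relationship of this form between two variables is therefore determined by their separate distributions. This paper asks how accurately it can be learned when the responses are noisy.

Let $f=\nabla\varphi$ with $\varphi$ convex, and let
$$Y_i=f(X_i)+\xi_i,\qquad i=1,\dots,n,$$
where $X_i\sim\rho$ and $\xi_i\sim\mathcal D$ are all independent. The laws $\rho$ and $\mathcal D$ are known, but only the $Y_i$ are observed. The goal is to estimate $f$ in $L^p(\rho)$.

On the line, $\|T_\mu-T_\nu\|_p$ equals the Wasserstein distance $W_p(\mu,\nu)$. Rigollet and Weed [RW19] used this isometry to find the minimax rate, and asked for a multidimensional extension. The scalar, coordinatewise monotone version is not identifiable, since $x_1$ and $x_2$ have the same law on the square. The vector-valued model above, proposed by Slawski and Sen [SS24], is identifiable. However, the isometry fails for $d\ge2$. As Hütter and Rigollet [HR21] point out, guarantees for deconvolution then no longer translate directly into rates for the map.

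We determine these rates and show that they differ from those of deconvolution. The reason is geometric. Suppose that the noise hides the details of $\mu$ below a scale $\delta$. If $f$ compresses one direction into an interval of length $\delta$, these details affect $\varphi$ by an amount $\delta$. In a second direction, an error of this size can oscillate at wavelength $\sqrt\delta$ without destroying convexity, which changes $f$ by $\sqrt\delta$. It can also displace a discontinuity of $f$ by $\delta$. The resulting error in $L^p$ is $\delta^{1/(p\vee2)}$. Most of our work goes into showing that nothing substantially worse can happen.

**Notation.** $B$ is the closed unit ball, $|\cdot|$ is the Euclidean norm or Lebesgue measure, and $\|\cdot\|_p$ is the norm of $L^p(\rho)$. Constants in $\lesssim$ and $\asymp$ may depend on $d,\rho,\mathcal D$ and $p$. They do not depend on $n$, on $f$, or on the exponent $q$ used below. We take $n$ large. Write $D_z\varphi(x)=\varphi(x+z)+\varphi(x-z)-2\varphi(x)$. If $\varphi$ is convex and 1-Lipschitz and $U$ is bounded, integration along lines gives
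$$\int_U D_{he_k}\varphi(x)\,dx\le C_U h^2 .\tag{1}$$

### 1.1 Prior work

Uncoupled regression was introduced in [CS16]. The basic univariate result is the following.

**Theorem 1** ([RW19]). *For $d=1$, a fixed design and known sub-exponential noise, a bounded nondecreasing function can be estimated at rate $\log\log n/\log n$ in every empirical $\ell_p$ norm, $p<\infty$. This rate is optimal for Gaussian noise.*

Other noise regimes on the line are studied in [BDD21, DuM24], and Wasserstein deconvolution in [DM13, DFM15]. For $d\ge2$, Slawski and Sen [SS24] prove logarithmic upper bounds for Gaussian noise when $\varphi$ is smooth and strongly convex. Minimax rates without noise have been obtained for smooth maps [HR21, MBNW24] and for finitely supported targets [PDN23].

Our upper bounds belong to the stability theory of the map $\mu\mapsto T_\mu$. For arbitrary bounded targets, Delalande and Mérigot [DM23] proved $\|T_\mu-T_\nu\|_2\lesssim W_1^{1/6}$, and Mérigot [Mér26] obtained the sharp exponent $1/4$. The sharp bound $W_2^{1/3}$ appears in [Ope26] and is extended in [LM26, Rua26, WW26].

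Combined with the deconvolution bound of Proposition 2, the $W_2^{1/3}$ estimate gives the $L^2$ rate $(\log n)^{-1/3+o(1)}$, whereas the correct exponent is $1/2$. The $L^2$ estimate for potentials behind it does suffice for the range $p<4/3$ of Theorem 2. For the rest of that theorem we need a bound in $W_q$ for large $q$. For ordinary smooth noise we replace Wasserstein distances by a finer, anisotropic comparison.

Several tools are borrowed. Moment matching follows [KV17, RW19, WY20]. Inequalities of Brunn–Minkowski type were used for stability in [DM23], and we rely on the semi-discrete calculus of [KMT19]. Our use of contact sets is modeled on the Alexandrov–Bakelman–Pucci method and on [Caf89]. The cells of Appendix B are a form of Macbeath regions. The idea of counting them by polarity comes from [AAFM19], and the partition of unity is the one for slowly varying metrics in [Hör83, §1.4].

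### 1.2 Model and assumptions

Throughout, $d\ge2$ and $\rho$ is the uniform law on a convex body $\Omega$. Translating or dilating $\Omega$ does not change the problem, so outside Section 4 we assume $0\in\Omega$ and $\operatorname{diam}\Omega=1$.

Let $\mathcal F$ be the class of gradients of convex 1-Lipschitz functions on $\mathbb R^d$. Up to null sets, it consists of the maps $T_\mu$ for all probability measures $\mu$ on $B$. The minimax risk is
$$\mathcal R_n(p)=\inf_{\hat f}\sup_{f\in\mathcal F}\big(\mathbb E\|\hat f-f\|_p^p\big)^{1/p}.$$
We consider two classes of noise.

**Assumption 1** (sub-exponential noise). $\mathbb Ee^{a|\xi|}<\infty$ for some $a>0$.

**Assumption 2** (ordinary smooth noise of order $\beta\ge2$). The noise has a bounded density $\gamma$, and:

1. $|\mathbb Ee^{i\omega\cdot\xi}|\gtrsim(1+|\omega|)^{-\beta}$ for all $\omega$.
2. There are finitely many vectors $a_l$ with $1/\gamma(y)\lesssim\sum_le^{2a_l\cdot y}$, such that the functions $e^{a_l\cdot y}\gamma(y)$ are integrable and their Fourier transforms are $O((1+|\omega|)^{-\beta})$ on a common nonempty open cone.

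Part 1 serves for the upper bound and part 2 for the lower bound. Independent standard Laplace coordinates satisfy the assumption with $\beta=2d$: take $a_l\in\{\pm\frac12\}^d$ and a cone around the diagonal. So does the law with characteristic function $(1+|\omega|^2)^{-\beta/2}$, $\beta>d$: take for $a_l$ a fine net of the sphere of radius $3/4$.

### 1.3 Main results

**Theorem 2** (Upper bound). *Under Assumption 1, a single estimator $\hat f$ satisfies*
$$\sup_{f\in\mathcal F}\big(\mathbb E\|\hat f-f\|_p^p\big)^{1/p}\lesssim\begin{cases}\Big(\dfrac{\log\log n}{\log n}\Big)^{1/2},&1\le p<2,\\[2mm]\Big(\dfrac{(\log\log n)^5}{\log n}\Big)^{1/p},&2\le p<\infty.\end{cases}$$

**Theorem 3** (Lower bound). *If $\mathcal D=N(0,\sigma^2I_d)$ with $\sigma>0$, then for $1\le p<\infty$,*
$$\mathcal R_n(p)\gtrsim\Big(\frac{\log\log n}{\log n}\Big)^{1/(p\vee2)}.$$

The law of $f(X)$ can still be estimated at rate $\log\log n/\log n$ in every $W_p$ (Proposition 2). Thus regression and deconvolution separate as soon as $d=2$. The next theorem gives the rates when they are polynomial.

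**Theorem 4** (Ordinary smooth noise). *Under Assumption 2, for $1\le p<\infty$,*
$$n^{-\alpha}\lesssim\mathcal R_n(p)\lesssim n^{-\alpha}\log n,\qquad\alpha=\min\Big\{\frac1{4\beta+d-3},\ \frac2{p(4\beta+d)}\Big\}.$$
*A single estimator attains the upper bound for all $p$.*

The logarithmic rates also hold in the fixed design formulation of [RW19].

**Corollary 1.** *Let $x_1,\dots,x_n\in\Omega$ be distinct points whose empirical measure $\rho_n$ satisfies $W_1(\rho_n,\rho)\le n^{-c}$ for a fixed $c>0$. Let $f$ be any selection of the subdifferential of a convex 1-Lipschitz function, and suppose that the unordered set $\{f(x_i)+\xi_i\}$ is observed. Then Theorems 2 and 3 hold with the loss measured in $L^p(\rho_n)$.*

## 2. Uncoupled regression via stability of optimal transport

### 2.1 Two minimum distance estimators

Both estimators have the form $\hat f=T_{\hat\mu}$. The measure $\hat\mu$ solves a linear program of polynomial size over the probability measures $\nu$ on an $n^{-5}$-net of $B$.

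**Matching moments.** Under Assumption 1, let $H_j(y)=\partial_s^j\big(e^{s\cdot y}/\mathbb Ee^{s\cdot\xi}\big)\big|_{s=0}$ for a multi-index $j$. Then $\mathbb EH_j(z+\xi)=z^j$. With $K=\lfloor c\log n/\log\log n\rfloor$ and $c$ small, take
$$\hat\mu\in\operatorname*{argmin}_\nu\sum_{j\in\{0,\dots,K\}^d}\Big|\int y^j\,d\nu-\frac1n\sum_iH_j(Y_i)\Big|.\tag{2}$$

**Matching on ellipsoids.** Under Assumption 2, put
$$\kappa=4\beta+d,\qquad\eta=\sqrt{\log n/n},\qquad\Delta=\eta^{4/(\kappa-3)}.$$
Write an ellipsoid as $E=y+AB$ with $A$ positive definite. Let $w(E)$ be the smallest eigenvalue of $A$, and set
$$s(E)=w(E)^{-\beta}|E|^{1/2}.$$
Let $\mathcal E(\Delta)$ be the family of ellipsoids in $RB$ with $w(E)\ge\Delta$, where $R$ is the constant of Lemma 3.

Fix a smooth $g_0$ that equals 1 on $B$ and is supported in $2B$. For $u\in\mathbb Z^d$ define
$$\theta_{E,u}(y+Az)=g_0(z)e^{i\pi u\cdot z/2}.$$
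Let $\theta^\sharp$ be the function with Fourier transform $\hat\theta(\omega)/\mathbb Ee^{i\omega\cdot\xi}$, so that $\mathbb E\theta^\sharp(z+\xi)=\theta(z)$. Take
$$\hat\mu\in\operatorname*{argmin}_\nu\ \max_{E,u}\frac{\big|\int\theta_{E,u}\,d\nu-\frac1n\sum_i\theta_{E,u}^\sharp(Y_i)\big|}{(1+|u|)^\beta s(E)}.\tag{3}$$
Here $|u|\le n$, the pair $(y,A)$ runs over an $n^{-5}$-net of the parameters of $\mathcal E(\Delta)$, and real and imaginary parts are treated separately.

### 2.2 From measures to maps

We prove tail bounds of the form
$$\rho\big(|T_\mu-T_\nu|>s\big)\lesssim(M/s^2)^{q/(q+1)}\qquad\text{for all }s>0.\tag{4}$$
With $p_q=2q/(q+1)$ and $M\le1$, integrating (4) gives
$$\|T_\mu-T_\nu\|_p^p\lesssim M^{p/2}+M^{p_q/2}\int_{\sqrt M}^2s^{p-p_q-1}\,ds.\tag{5}$$
Weak convergence of targets implies convergence of the maps in probability [Vil09, Corollary 5.23]. Hence (4) is preserved under weak limits of $\mu$ and $\nu$.

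To obtain (4), it is enough to compare $\mu$ and $\nu$ on differences of convex functions that agree at most points and also at most slopes.

**Definition 1.** Let $h_\Omega$ be the support function of $\Omega$. Let $\mathcal C$ be the set of convex functions $\chi$ on $\mathbb R^d$ such that $\chi-h_\Omega$ has oscillation at most 1.

Suppose that $v=\chi^+-\chi^-\ge0$, with $\chi^\pm\in\mathcal C$, vanishes somewhere in $B$. A *contact slope* is an element of $\partial\chi^-(y)$ for some $y\in B$ with $v(y)=0$. We write $v\in\mathcal V_b$ if $v$ has such a representation whose contact slopes have $\rho$-measure at least $1-b$.

The class $\mathcal C$ is convex, and its members have all their subgradients in $\Omega$. In particular, they and the members of $\mathcal V_b$ are 1-Lipschitz.

**Proposition 1.** *Let $\mu,\nu$ be finitely supported probability measures on $B$, and let $q\ge7/3$. Suppose that*
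$$\Big|\int v\,d(\mu-\nu)\Big|\le\Delta\,b^{1-1/q}$$
*whenever $b>0$, $v\in\mathcal V_b$ and $\mu(v>0)\vee\nu(v>0)\le b$. Then (4) holds with $M=q^2\Delta$.*

The proof is in Appendix A.1. We draw two consequences.

**Theorem 5.** *For all probability measures $\mu,\nu$ on $B$ and $q\ge7/3$, inequality (4) holds with $M=q^2W_q(\mu,\nu)$.*

*Proof.* By approximation, we may assume finite supports. Let $(Z,Z')$ be an optimal coupling. For $v$ as in Proposition 1, the difference $|v(Z)-v(Z')|$ is at most $|Z-Z'|$, and it vanishes outside an event of probability $2b$. Hölder's inequality gives the hypothesis with $\Delta=2W_q(\mu,\nu)$. ∎

Call $\theta$ a *bump on* $E=y+AB$ if $z\mapsto\theta(y+Az)$ is supported in $B$ and has derivatives of orders $0$ to $\lfloor\beta\rfloor+d+1$ bounded by 1.

**Theorem 6.** *Let $\beta\ge2$, $0<\eta\le1$ and $\Delta=\eta^{4/(\kappa-3)}$. Let $\mu,\nu$ be probability measures on $B$ such that*
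$$\Big|\int\theta\,d(\mu-\nu)\Big|\lesssim\eta\,s(E)\quad\text{for every bump $\theta$ on every }E\in\mathcal E(\Delta).\tag{6}$$
*Then (4) holds with $q=(\kappa-3)/3$ and $M=\Delta$.*

This is proved in Appendix A.2 by decomposing each $v\in\mathcal V_b$ into bumps, few of which are thin.

## 3. Proof of the upper bounds

In each case we first compare $\hat\mu$ with the law $\mu$ of $f(X)$, and then apply Section 2.2.

**Proposition 2.** *Let $Y_i=Z_i+\xi_i$, where the $Z_i\in B$ are independent of each other and of the noise. Let $\mu$ be the average of their laws. Under Assumption 1, with probability at least $1-n^{-1/8}$, the estimator (2) satisfies $W_q(\hat\mu,\mu)\lesssim q/K$ for all $1\le q\le\log K$.*

*Proof.* On a complex polydisc of small radius $a$, we have $|\mathbb Ee^{s\cdot\xi}|\ge1/2$. Cauchy's estimate gives $|H_j(y)|\le2\,j!\,a^{-|j|}e^{a\|y\|_1}$. For small $a$, it follows that $\mathbb EH_j(Y_i)^2\le K^{CK}$ for the indices in (2).

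The objective in (2), evaluated at $\mu$ or at its rounding to the net, therefore has expectation at most $K^{C'K}n^{-1/2}$. For small $c$, Markov's inequality shows that with the stated probability
$$\sum_{j\in\{0,\dots,K\}^d}\Big|\int y^j\,d(\hat\mu-\mu)\Big|\le n^{-1/4}.$$

Lift both measures to the torus by $y_k\mapsto\pm\arccos y_k$, with independent uniform signs. The Fourier coefficients of the lifts are integrals of products of Chebyshev polynomials. Those with index in $[-K,K]^d$ thus differ by at most $3^{dK}n^{-1/4}$.

Let $r=\lceil q\rceil+1$ and $L=\lfloor K/r\rfloor$. Convolve each coordinate with the probability density proportional to
$$J(\vartheta)=\Big(\frac{\sin(L\vartheta/2)}{L\sin(\vartheta/2)}\Big)^{2r},\qquad|\vartheta|\le\pi.$$
This is a trigonometric polynomial of degree at most $K$, so the smoothed lifts are within $n^{-1/5}$ in total variation.

We have $J\le1\wedge(\pi/(L|\vartheta|))^{2r}$ everywhere and $J\ge(2/\pi)^{2r}$ for $|\vartheta|\le\pi/L$. Hence smoothing moves each lift by $O(1/L)$ in $W_q$, uniformly in $q$. Since the cosine is 1-Lipschitz,
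$$W_q(\hat\mu,\mu)\lesssim q/K+n^{-1/(5q)}\lesssim q/K.\qquad∎$$

*Proof of Theorem 2.* The loss is at most 2, so the exceptional event in Proposition 2 is negligible. Off this event, Theorem 5 gives (4) with $M=q^3/K$ for $7/3\le q\le\log K$.

If $p<2$, fix $q$ with $p_q>p$. Then (5) gives $\|\hat f-f\|_p\lesssim K^{-1/2}$.

If $p\ge2$, take $q=\log K$. Then $M^{-1/(q+1)}\le e$, and (5) with exponent 2 gives
$$\|\hat f-f\|_p^p\lesssim\|\hat f-f\|_2^2\lesssim qM^{q/(q+1)}\lesssim(\log K)^4/K.\qquad∎$$

**Proposition 3.** *Under Assumption 2, with probability at least $1-1/n$, condition (6) holds for $\mu$ and the estimator (3).*

*Proof.* A bounded density is square integrable, so $\beta>d/2$. Together with $\beta\ge2$, this gives $4\beta\ge d+3$. Consequently every $E\in\mathcal E(\Delta)$ has $|E|\gtrsim\Delta^d\ge\eta^2$, and $\eta s(E)\gtrsim1/n$.

Using $|\omega|\le|A\omega|/w(E)$, Fourier inversion and Plancherel's identity give
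$$\sup|\theta^\sharp_{E,u}|\lesssim(1+|u|)^\beta w(E)^{-\beta},\qquad\Big(\int|\theta^\sharp_{E,u}|^2dy\Big)^{1/2}\lesssim(1+|u|)^\beta s(E).$$
The $Y_i$ have a bounded density, and (3) involves polynomially many functions. By Bernstein's inequality and a union bound, the objective in (3) is $O(\eta)$ at $\mu$ with the stated probability. Rounding $\mu$ to the net does not affect this bound. Therefore
$$\Big|\int\theta_{E,u}\,d(\hat\mu-\mu)\Big|\lesssim(1+|u|)^\beta\eta\,s(E)$$
for all pairs in (3).

This bound extends to every $E\in\mathcal E(\Delta)$, because on $B$ the function $\theta_{E,u}$ is $O(n^3)$-Lipschitz in $(y,A)$. It holds trivially for $|u|>n$.

Finally, a Fourier series on $[-2,2]^d$ writes any bump on $E$ as $\sum_uc_u\theta_{E,u}$ with $|c_u|\lesssim(1+|u|)^{-\lfloor\beta\rfloor-d-1}$. Summing over $u$ proves (6). ∎

*Proof of the upper bound in Theorem 4.* The exceptional event contributes at most $2n^{-1/p}$ to the risk. Off this event, apply Theorem 6 and (5), with $p_q=2(\kappa-3)/\kappa$.

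For $p<p_q$ the loss is $O(\Delta^{1/2})$, and for $p>p_q$ it is $O(\Delta^{p_q/(2p)})$. In both cases this is $O((\log n/n)^\alpha)$. For $p=p_q$ there is an additional factor $(\log n)^{1/p}$. Since $\kappa\ge10$, the total power of $\log n$ is always less than 1. ∎

## 4. Proof of the lower bounds

A perturbation of $\varphi$ changes $\mu$ nonlinearly, which makes it hard to hide behind the noise. We therefore perturb $\mu$ itself, and detect the effect on $T_\mu$ by integration by parts.

After dilating and translating, assume $[0,1]^d\subset\Omega$. Under Assumption 2, first rotate covariates and responses so that the cone contains $e_2$. Our measures will lie in a ball whose radius depends only on $\Omega$. This suffices, because dilating the responses preserves the form of our assumptions on the noise.

Fix $g\in C_c^\infty(0,1)$ and a constant $C_0$. A *profile at scale* $\delta\le1$ is an absolutely continuous function $F$, supported in $[-1/\delta,1/\delta]$, such that
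$$\int|F'|+\int F^2\le C_0,\qquad\sup_{[0,1]}|F'|\le C_0,\qquad\int gF'\ge1/C_0.$$
Let $P$ be the probability density proportional to $C_0$ on $[0,1]$ and to $|F'|$ elsewhere. For small $|s|$, the function $P+sF'$ is a probability density. Call its quantile function $Q_s$, and extend $Q_0$ by constants outside $(0,1)$.

Take $\ell\in\{\sqrt\delta,1\}$ and $L=\operatorname{diag}(\ell,\delta,\sqrt\delta,\dots,\sqrt\delta)$. We describe the hypotheses in the rescaled coordinates
$$x\mapsto Lx/\delta,\qquad y\mapsto L^{-1}y.$$
This change multiplies $x\cdot y$ by a constant, so it preserves gradients of convex functions. In these coordinates $\rho$ has constant density $m\asymp\delta^{d/2}/\ell$.

Write $z$ for all coordinates except the second. Define $T_0=\nabla\varphi_0$ by
$$T_0(x)=\big((x_1\vee0)\wedge\ell^{-1},\ Q_0(x_2),\ x_3,\dots,x_d\big),$$
and let $\mu_0$ be its pushforward of $\rho$. The box $[0,1/\ell]\times[0,\delta^{-1/2}]^{d-2}$ contains $N$ lattice cubes $j+[0,1]^{d-1}$, where $mN\asymp\delta/\ell^2$. Let $U$ be the set on which $z$ lies in one of these cubes and $0\le x_2\le1$. It lies in the rescaled domain.

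Fix a nonzero function $b=\partial_1b_0$, with $b_0\in C_c^\infty((0,1)^{d-1})$ and $|b|\le1$. For $\varepsilon\in\{\pm1\}^N$ and a small constant $c$, put
$$s_\varepsilon(z)=c\sum_j\varepsilon_jb(z-j),\qquad\mu_\varepsilon=\mu_0+m\,s_\varepsilon(z)F'(y_2)\,dz\,dy_2.$$

**Lemma 1.** *Let $c$ be small enough. Suppose that the laws of the sample under any two $\varepsilon$ differing in one coordinate are within $1/2$ in total variation. Then*
$$\mathcal R_n(p)\gtrsim\ell\,(\delta/\ell^2)^{1/p}.$$

*Proof.* Let $T_\varepsilon=T_{\mu_\varepsilon}$, and let $G_0(x,y)=\varphi_0(x)+\varphi_0^*(y)-x\cdot y\ge0$. Let $S$ be obtained from $T_0$ by replacing its second coordinate on $U$ with $Q_{s_\varepsilon(z)}(x_2)$. Then $S$ pushes $\rho$ to $\mu_\varepsilon$.

If $H$ is the distribution function of $P$, Fubini's theorem gives, for fixed $z$ and $s=s_\varepsilon(z)$,
$$\int_0^1G_0(x,S(x))\,dx_2=\int_0^1\!\int_{Q_0(x_2)}^{Q_s(x_2)}(H(y)-x_2)\,dy\,dx_2=\frac{s^2}2\int F^2.$$
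Among maps pushing $\rho$ to $\mu_\varepsilon$, the map $T_\varepsilon$ maximizes $\int x\cdot T\,d\rho$. Hence
$$\int G_0(x,T_\varepsilon(x))\,d\rho\lesssim c^2mN.\tag{7}$$

For signs $\sigma_j$, let $\Gamma(y)=\sum_j\sigma_jb(z-j)g(y_2)$. Then
$$\int\Gamma\,d(\mu_\varepsilon-\mu_0)=cmA\sum_j\sigma_j\varepsilon_j,\qquad A=\int b^2\int gF'\asymp1.$$
Near the support of $\Gamma$, the Hessian of $\varphi_0^*$ is at least $I/2$. Thus $C\varphi_0^*\pm\Gamma$ are convex for a constant $C$, which gives
$$\big|\Gamma(y)-\Gamma(T_0x)-V(x)\cdot(y-T_0x)\big|\le CG_0(x,y),\qquad V=\nabla\Gamma\circ T_0.\tag{8}$$

The field $V$ is smooth and compactly supported in the interior of $U$. Its divergence is $\partial_1\sum_j\sigma_jW_j$, where
$$W_j=(\Delta_z b_0)(z-j)\,g(Q_0(x_2))+b_0(z-j)\,g''(Q_0(x_2))\,Q_0'(x_2)$$
and $\Delta_z$ is the Laplacian in $z$. The $W_j$ are uniformly bounded and have disjoint supports.

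For a map $T$, set $\Lambda_j(T)=\int W_j\,(T-T_0)_1\,d\rho$. Since $T_\varepsilon-T_0$ is a gradient, two integrations by parts give
$$\int V\cdot(T_\varepsilon-T_0)\,d\rho=\sum_j\sigma_j\Lambda_j(T_\varepsilon).$$
Now integrate (8) at $y=T_\varepsilon(x)$, use (7), and maximize over the signs:
$$\sum_j|\Lambda_j(T_\varepsilon)-cmA\varepsilon_j|\lesssim c^2mN.$$

Given an estimator $\hat f$, let $\hat\varepsilon_j$ be the sign of $\Lambda_j(\hat f)$. Then
$$cmA\,\#\{j:\hat\varepsilon_j\ne\varepsilon_j\}\lesssim c^2mN+\int_U|(\hat f-T_\varepsilon)_1|\,d\rho.$$
By Assouad's lemma [Tsy09], the expected number of errors is at least $N/4$ for some $\varepsilon$. For small $c$, the last integral therefore has expectation $\gtrsim mN$. In the original coordinates it is multiplied by $\ell$. Since $\rho(U)=mN$, Hölder's inequality finishes the proof. ∎

The choices $\ell=\sqrt\delta$ and $\ell=1$ give the bounds $\delta^{1/2}$ and $\delta^{1/p}$. It remains to find profiles that the noise conceals.

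*Proof of Theorem 3.* Let $K=\lceil2\log n/\log\log n\rceil$ and $\delta=1/K$. Define $F_K$ on $[-1,1]$ by
$$F_K(\sin\vartheta)=\cos\vartheta\,\Big(\frac{\sin K\vartheta}{K\sin\vartheta}\Big)^2\cos4K\vartheta,\qquad|\vartheta|\le\pi/2.$$
Extend it by zero, and put $F(y)=F_K(y/K)$.

The right side above is $O((1+K|\vartheta|)^{-2})$, and its derivative is $O(K(1+K|\vartheta|)^{-2})$. On $[0,1]$, the function $F$ converges uniformly to the nonconstant function $(\sin y/y)^2\cos4y$. So $F$ is a profile for some fixed $g$ and $C_0$.

For $j<2K$ we have $\int y^jF_K\,dy=0$. For odd $j$, this holds by symmetry. For even $j$, the integral pairs $\cos4K\vartheta$ with a $\pi$-periodic trigonometric polynomial of degree $2K+j<4K$.

Thus the moments $m_j$ of $F_K'$ vanish for $j\le2K$, and all of them are $O(1)$. Let $\phi$ be the $N(0,\sigma^2)$ density. The Cauchy–Schwarz inequality and the Hermite expansion give
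$$\Big(\int|F_K'*\phi|\Big)^2\le\int\frac{(F_K'*\phi)^2}{\phi}=\sum_j\frac{m_j^2}{\sigma^{2j}j!}\le(C/K)^{2K}=o(n^{-2}).$$
In the original coordinates, neighboring hypotheses differ by the product of $F_K'(y_2)\,dy_2$ and a measure in $z$ of bounded total variation. The laws of the samples are therefore within $o(1)$. Apply Lemma 1 with both values of $\ell$. ∎

*Proof of the lower bound in Theorem 4.* Fix an integer $k\ge2\beta$. Let $F$ be the $k$th derivative of a nonzero function in $C_c^\infty(0,1)$, and take $g=F'$.

Let $\lambda$ be the difference of two neighboring hypotheses, in the original coordinates. The density of $\mu_\varepsilon*\mathcal D$ is $\gtrsim1/\sum_le^{2a_l\cdot y}$. By Plancherel's identity, the $\chi^2$ divergence for one observation is at most a constant times
$$\sum_l\int|\hat\lambda_l(\omega)|^2|\hat\gamma_l(\omega)|^2\,d\omega,\qquad\lambda_l=e^{a_l\cdot y}\lambda,\quad\gamma_l=e^{a_l\cdot y}\gamma.$$
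Integration by parts gives
$$|\hat\lambda_l(\omega)|\lesssim cm\,\big(\delta(1+|\omega_2|)\big)^k(1+|L\omega|)^{-k-d}.$$

On the cone and on its opposite, $|\hat\gamma_l|\lesssim(1+|\omega_2|)^{-\beta}$. Elsewhere, $\hat\gamma_l$ is bounded and $\delta(1+|\omega_2|)\lesssim\sqrt\delta\,(1+|L\omega|)$. In both regions,
$$|\hat\lambda_l\hat\gamma_l|\lesssim cm\,\delta^\beta(1+|L\omega|)^{-d}.$$
The divergence is therefore
$$O\big(c^2m^2\delta^{2\beta}/\det L\big)=O\big(c^2\delta^{\kappa/2}\ell^{-3}\big).$$
This is $O(c^2/n)$ when $\ell=1$ and $\delta=n^{-2/\kappa}$, and also when $\ell=\sqrt\delta$ and $\delta=n^{-2/(\kappa-3)}$. For small $c$, Lemma 1 gives the two lower bounds $n^{-2/(p\kappa)}$ and $n^{-1/(\kappa-3)}$. ∎

## 5. Conclusion

Monotonicity alone is enough to learn a multivariate relationship from uncoupled noisy data. Beyond dimension one, however, this costs more than learning the distribution of the signal. For Gaussian noise and $p<2$, the rate is exactly the square root of the univariate one.

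Two gaps remain: a power of $\log\log n$ between Theorems 2 and 3 when $p\ge2$, and a logarithm in Theorem 4. We have also not treated unknown design distributions, or polynomial rates for noise with an unbounded density.

## Appendix A. Omitted proofs

### A.1 Proof of Proposition 1

Let $y_1,\dots,y_N$ be the points in the union of the supports. For $\psi\in\mathbb R^N$ define
$$\varphi_\psi(x)=\max_i(x\cdot y_i-\psi_i),\qquad L_i(\psi)=\{x\in\Omega:\varphi_\psi(x)=x\cdot y_i-\psi_i\},$$
and let $a_i(\psi)=\rho(L_i(\psi))$. We use two facts.

* By [KMT19, Theorems 1.3 and 1.4], the map $a$ is $C^1$ where all its coordinates are positive. Its derivative there is $-\mathcal L$, where $\mathcal L$ is the symmetric Laplacian of a connected weighted graph on $\{1,\dots,N\}$.
* The set $\{(x,\psi):x\in L_i(\psi)\}$ is convex. By the Brunn–Minkowski inequality, each $a_i$ is log-concave.

For $0<\tau<1$, Brenier's theorem gives a vector $\psi(\tau)$, unique up to constants, with $a(\psi(\tau))=(1-\tau)\mu+\tau\nu$. By the implicit function theorem we may choose it $C^1$ in $\tau$. Put $\zeta=-\dot\psi$, so that $\mathcal L\zeta=\nu-\mu$, and normalize the constants so that $\sum_ia_i\zeta_i=0$.

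**Step 1: duality.** Fix $\tau$ and a nonempty index set $I$, and let $m=\sum_{i\in I}a_i$. Put $h_i=m-\mathbf 1_I(i)$. Since $\sum_ia_ih_i=0$, there is $g\in\mathbb R^N$ with $(\mathcal Lg)_i=-a_ih_i$. By symmetry of $\mathcal L$,
$$\sum_{i\in I}a_i\zeta_i=\langle g,\nu-\mu\rangle.$$

**Step 2: few cells disappear along $g$.** For $r>0$ let $a_i^r=a_i(\psi+rg)$. Log-concavity gives $a_i^r\le a_ie^{rh_i}$. We claim that
$$b_r:=1-\sum_i\sqrt{a_ia_i^r}\le2m\min(r,r^2).\tag{9}$$
Indeed, $\sqrt{a_ia_i^r}\ge a_i^re^{-rh_i/2}$ and $h_i\le m$, so $b_r\le rm/2$.

For $r\le1$, we have $\sum_ia_ie^{rh_i}\le1+r^2m$ and $\sum_ia_ie^{rh_i/2}\ge1$. Hence
$$\sum_ia_i^re^{-rh_i/2}=\sum_ia_ie^{rh_i/2}-\sum_i(a_ie^{rh_i}-a_i^r)e^{-rh_i/2}\ge1-\sqrt e\,r^2m.$$
This proves (9). Since $2b_r=\sum_i(\sqrt{a_i}-\sqrt{a_i^r})^2$, the indices with $a_i^r=0$ have total $a$-mass at most $2b_r$.

**Step 3: decomposition of $g$.** For $r\ge0$ define
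$$\chi_r(y)=\max_{x\in\Omega}\big(x\cdot y-\varphi_{\psi+rg}(x)\big).$$
This function belongs to $\mathcal C$. It is concave in $r$, because the expression being maximized is jointly concave in $(x,r)$. Hence
$$v_r=\chi_{r/2}-\tfrac12(\chi_0+\chi_r)\ge0.$$

We have $\chi_r(y_i)\le\psi_i+rg_i$. If $L_i(\psi+rg)$ is nonempty, then equality holds and this cell lies in $\partial\chi_r(y_i)$. It follows that $v_r(y_i)=0$ whenever $a_i^r>0$.

For such $i$, the set $\frac12\big(L_i(\psi)+L_i(\psi+rg)\big)$ consists of contact slopes of $v_r$. Its measure is at least $\sqrt{a_ia_i^r}$, by the Brunn–Minkowski inequality. It lies in $L_i(\psi+rg/2)$, so these sets overlap only in null sets. With $\tau_*=\tau\wedge(1-\tau)$, we conclude that
$$v_r\in\mathcal V_{b_r},\qquad\mu(v_r>0)\vee\nu(v_r>0)\le2b_r/\tau_*.$$

Let $g_r=(\chi_r-\chi_0)/r$, so that $g_{r/2}-g_r=2v_r/r$. For small $r$ no cell is empty, and $g_r(y_i)=g_i$ for all $i$. As $r\to\infty$, the oscillation of $g_r$ on $B$ tends to zero. Telescoping over $r\in2^{\mathbb Z}$ and using (9) and the hypothesis,
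$$\Big|\sum_{i\in I}a_i\zeta_i\Big|\le\sum_{r\in2^{\mathbb Z}}\frac{2\Delta}r\Big(\frac{4m\min(r,r^2)}{\tau_*}\Big)^{1-1/q}\lesssim q\Delta\Big(\frac m{\tau_*}\Big)^{1-1/q}.\tag{10}$$

**Step 4: the potentials.** For almost every $(x,\tau)$, the derivative $\partial_\tau\varphi_{\psi(\tau)}(x)$ equals $\zeta_i$ on $L_i$. Given a measurable $A\subset\Omega$, put each $i$ in $I$ with probability $\rho(A\cap L_i)/a_i$. Averaging (10) and using Jensen's inequality gives
$$\Big|\int_A\partial_\tau\varphi_{\psi(\tau)}\,d\rho\Big|\lesssim q\Delta\,(\rho(A)/\tau_*)^{1-1/q}.$$
Let $\varphi$ and $\tilde\varphi$ be the potentials at two times in $(0,1)$, and put $u=\tilde\varphi-\varphi$. Integrating in $\tau$ gives $|\int_Au\,d\rho|\le M'\rho(A)^{1-1/q}$, where $M'=Cq^2\Delta$. Taking $A=\{\pm u>t\}$, we obtain
$$\rho(|u|>t)\le2(M'/t)^q.$$

**Step 5: the gradients.** By convexity, for $h>0$ and almost every $x$,
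$$h|\partial_ku(x)|\le|u(x+he_k)|+|u(x)|+D_{he_k}\varphi(x)+D_{he_k}\tilde\varphi(x).$$
The points $x\in\Omega$ with $x+he_k\notin\Omega$ have measure $O(h)$. For $s\le2$, inequality (1) therefore yields
$$\rho(|\partial_ku|>s)\lesssim h/s+\big(4M'/(sh)\big)^q.$$
Choose $h=s(4M'/s^2)^{q/(q+1)}$ and take a union bound over $k$. Letting the two times tend to 0 and 1 proves (4). ∎

### A.2 Proof of Theorem 6

The bumps in (6) are uniformly Lipschitz, and the right side of (6) is bounded below. Thus (6) survives a sufficiently fine discretization, and we may assume finite supports.

Note that $q=(\kappa-3)/3\ge7/3$. We verify the hypothesis of Proposition 1 with a constant multiple of $\Delta$. It suffices to treat $b\le1$. Let $v=\chi^+-\chi^-$ be as in that hypothesis. Apply Appendix B to $\chi=(\chi^++\chi^-)/2$ at dyadic levels $t\le8$. At level $t$, call the index $i$ *active* if $v(y_i)>2t$.

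**Step 1: counting active cells.** Let $x\in\partial\chi^-(y')$ with $v(y')=0$. For every $y$,
$$G(x,y)\ge\chi(y)-\chi(y')-x\cdot(y-y')\ge v(y)/2.$$
So $S_t(y_i)$ contains no contact slope when $i$ is active. By Lemma 3(c), $\sum_{i\text{ active}}|E_i|^{-1}\lesssim bt^{-d}$.

Consider the active ellipsoids that meet $B$ and have $\ell/2<w(E_i)\le\ell$. For these, Hölder's inequality and Lemma 3(b) give
$$\sum|E_i|^{1/2}\le\Big(\sum|E_i|\Big)^{3/4}\Big(\sum|E_i|^{-1}\Big)^{1/4}\lesssim(\ell^2/t)^{3/4}(bt^{-d})^{1/4}.$$
All widths are $\gtrsim t$, and $\beta>3/2$. Summing over dyadic $\ell$, we get
$$\Sigma_t:=\sum_{i\text{ active},\ E_i\cap B\ne\emptyset}s(E_i)\lesssim b^{1/4}t^{-3q/4}.\tag{11}$$

**Step 2: approximating $v$.** Let $P_i$ be the difference of tangent planes to $\chi^+$ and $\chi^-$ at $y_i$. On $y_i+C_t(y_i)$, the two Taylor remainders are nonnegative, and their average is at most $t/4$ by Lemma 2(b). Hence $|v-P_i|\le t/2$ on this set.

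In particular, $P_i\ge-t/2$ on a set symmetric about $y_i$, and $P_i(y_i)=v(y_i)$. This has two consequences:

* If $i$ is active, then $v>t/4$ on $E_i$.
* If $i$ is inactive, then $v\le5t$ on $y_i+C_t(y_i)$.

Put $A_i=P_i$ for active $i$ and $A_i=0$ otherwise, and let $v^t=\sum_i\theta_iA_i$. Then
$$|v-v^t|\le5t\,\mathbf 1_{\{v>0\}}.$$
Since $v\le2$ on $B$, we also have $v^8=0$ on $B$.

**Step 3: successive differences.** Use primes for level $2t$. Then
$$v^t-v^{2t}=\sum_{i,j}\theta_i\theta_j'(A_i-A_j').$$
A nonzero term has an active index, and has a point $y\in E_i\cap E_j'$. By Lemma 2, the set $y+\frac14C_t(y)$ lies in both full cells, and it is comparable in shape and size to both ellipsoids.

On this set, $A_i$ and $A_j'$ are within $10t$ of $v$. The affine function $A_i-A_j'$ is therefore $O(t)$ on both ellipsoids. So the term is $O(t)$ times a bump on an active ellipsoid. Each ellipsoid occurs in boundedly many terms. For $t\ge C\Delta$, condition (6) now gives
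$$\Big|\int(v^t-v^{2t})\,d(\mu-\nu)\Big|\lesssim\eta t(\Sigma_t+\Sigma_{2t}).$$

Let $t_0$ be the smallest dyadic number at least $C\Delta b^{-1/q}$. If $t_0\ge8$, the trivial bound $|\int v\,d(\mu-\nu)|\le2b$ suffices. Otherwise, sum over $t\ge t_0$, using (11) and $3q/4>1$:
$$\Big|\int v\,d(\mu-\nu)\Big|\lesssim t_0b+\eta\,b^{1/4}t_0^{1-3q/4}\lesssim\Delta b^{1-1/q}.$$
The last step uses $\eta=\Delta^{3q/4}$. ∎

### A.3 Proof of Corollary 1

Couple $X\sim\rho$ and $X'\sim\rho_n$ so that $\mathbb E|X-X'|\le n^{-c}$. Let $f(x)\in\partial\varphi(x)$. Bounding subgradients by forward and backward difference quotients gives
$$h|f_k(X')-\partial_k\varphi(X)|\le D_{he_k}\varphi(X)+2|X-X'|.$$
By (1) with $h=n^{-c/2}$,
$$\mathbb E|f(X')-\nabla\varphi(X)|\lesssim n^{-c/2}.\tag{12}$$

For the upper bound, apply Proposition 2 with $Z_i=f(x_i)$. By (12), their empirical measure is within $O(n^{-c/(2q)})$ in $W_q$ of the law of $\nabla\varphi(X)$. This is negligible for $q\le\log K$. The proof of Theorem 2 thus bounds $\|T_{\hat\mu}-\nabla\varphi\|_p$. Estimate $f(x_i)$ by any subgradient at $x_i$ of the potential of $T_{\hat\mu}$. Applying (12) to both potentials transfers the bound to $L^p(\rho_n)$.

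For the lower bound we randomize the regression function, as in [RW19]. Given $\mu$, draw $Z_1,\dots,Z_n$ independently from $\mu$ and match them optimally to the design. By cyclical monotonicity, this defines an admissible $f$, with some potential $\varphi$. The unordered responses are then distributed as an i.i.d. sample from $\mu*\mathcal D$.

By (12) and the convergence of empirical measures, the law of $\nabla\varphi(X)$ is within a negative power of $n$ of $\mu$ in expected $W_1$, and hence in expected $W_3$. By Theorem 5, $\mathbb E\|\nabla\varphi-T_\mu\|_p^p$ is also bounded by a negative power of $n$.

Any fixed design estimator $\hat f$ therefore yields an estimator $x\mapsto\mathbb E[\hat f(X')\mid X=x]$ of $T_\mu$, where the expectation is over the coupling. Its risk exceeds the maximal risk of $\hat f$ by at most a negative power of $n$. Theorem 3 completes the proof. ∎

## Appendix B. Supplemental lemmas

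Fix $\chi\in\mathcal C$. Its conjugate $\chi^*$ is finite exactly on $\Omega$, where it has oscillation at most 1. Define
$$G(x,y)=\chi(y)+\chi^*(x)-x\cdot y\ge0,\qquad S_t(y)=\{x:G(x,y)\le t\},$$
$$\|z\|_{y,t}=\frac4t\max_{x,x'\in S_t(y)}(x-x')\cdot z,\qquad C_t(y)=\{z:\|z\|_{y,t}\le1\}.$$
We call $y+C_t(y)$ a *cell*.

**Lemma 2.**

(a) *For $\lambda\ge1$, we have $\lambda^{-1}\|\cdot\|_{y,t}\le\|\cdot\|_{y,\lambda t}\le\|\cdot\|_{y,t}$. Each $\|\cdot\|_{y,t}$ is a norm, and $\|z\|_{y,t}\le4|z|/t$. If $y\in B$ and $t\le8$, then $\|z\|_{y,t}\gtrsim|z|$.*

(b) *If $z\in C_t(y)$, then the norms $\|\cdot\|_{y,t}$ and $\|\cdot\|_{y+z,t}$ agree within a factor 2. Moreover, for every $x_0\in\partial\chi(y)$,*
$$0\le\chi(y+z)-\chi(y)-x_0\cdot z\le t/4.$$

*Proof.* The function $G(\cdot,y)$ is convex and vanishes at $x_0$. Hence
$$S_t(y)\subset S_{\lambda t}(y)\subset x_0+\lambda(S_t(y)-x_0).$$
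Also $S_t(y)\subset\Omega$, with equality when $t\ge1+|y|$. This proves (a).

For $z\in C_t(y)$, the same inclusion gives $|(x-x_0)\cdot z|\le\frac14(t\vee G(x,y))$. Let $e\ge0$ be the remainder in (b). Then
$$G(x,y+z)=G(x,y)-(x-x_0)\cdot z+e.$$
Taking $x\in\partial\chi(y+z)$ shows that $e\le t/4$. The identity then gives $S_t(y)\subset S_{2t}(y+z)$ and $S_t(y+z)\subset S_{2t}(y)$, which yields the comparison of norms. ∎

**Lemma 3.** *There is a constant $R$, depending only on $\Omega$, with the following property. For each $t\le8$ there are points $y_i$, ellipsoids $E_i$ centered at $y_i$, and a smooth nonnegative partition of unity $(\theta_i)$ on $\mathbb R^d$ such that:*

(a) *$E_i-y_i\subset\frac12C_t(y_i)\subset\sqrt d\,(E_i-y_i)$, and $\theta_i$ is a bounded multiple of a bump on $E_i$. Each $E_i$ meets boundedly many ellipsoids of levels $t/2$, $t$ and $2t$. If $E_i$ meets $B$, then $E_i\subset RB$.*

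(b) *The ellipsoids that meet $B$ and have $w(E_i)\le\ell$ satisfy $\sum|E_i|\lesssim\ell^2/t$.*

(c) *For every index set $I$, we have $\sum_{i\in I}t^d/|E_i|\lesssim\big|\bigcup_{i\in I}S_t(y_i)\big|$.*

*Proof.* (a) Let $\lambda=1/(20\sqrt d)$. Choose a maximal family for which the sets $y_i+\lambda C_t(y_i)$ are disjoint, and obtain $E_i$ from John's theorem.

For any $y$, the set $y+\lambda C_t(y)$ meets some $y_i+\lambda C_t(y_i)$. Lemma 2(b) then gives $\|y-y_i\|_{y_i,t}\le5\lambda$. Thus the ellipsoids $E_i$, shrunk by a factor 2 about their centers, still cover $\mathbb R^d$.

By Lemma 2, intersecting cells of equal or adjacent levels have comparable norms. A volume comparison of the disjoint sets bounds the number of neighbors. Comparison with a cell centered in $B$ gives the radius $R$.

Transplant to each $E_i$ a fixed nonnegative smooth function that is supported in $B$ and equals 1 on $B/2$. Divide by the sum to obtain $\theta_i$. The derivative bounds follow from the bounded number of neighbors and their comparable shapes.

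(b) If $y$ lies in one of these ellipsoids, then $\|e_k\|_{y,t}\gtrsim1/\ell$ for some $k$. The definition of $S_t(y)$ gives
$$D_z\chi(y)\ge\tfrac t4\|z\|_{y,t}-2t.$$
Hence $D_{C\ell e_k}\chi(y)\ge t$ for a constant $C$. By (1), such points occupy volume $O(\ell^2/t)$ in $RB$. The claim follows because the ellipsoids have bounded overlap.

(c) By John's theorem, there are points $x_i$ and centered ellipsoids $J_i$ with
$$x_i+J_i\subset S_t(y_i)\subset x_i+dJ_i.$$
The set $C_t(y_i)$ is comparable to $t$ times the polar of $J_i$, so $|J_i|\asymp t^d/|E_i|$. It therefore suffices to show that the sets $x_i+\frac12J_i$ have bounded overlap.

Suppose that $x$ lies in those with indices $i$ and $j$. The function $\Phi=G(\cdot,y_j)-G(\cdot,y_i)$ is affine on $\Omega$, with gradient $y_i-y_j$. It is at most $t$ at $x$, and at least $-t$ on $x+\frac12J_i\subset S_t(y_i)$. Its oscillation on $S_t(y_i)$ is therefore at most $8dt$. This gives
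$$\|y_i-y_j\|_{y_i,t}\le32d,\qquad S_t(y_i)\subset S_{(8d+2)t}(y_j).$$
By symmetry and Lemma 2(a), the norms at $y_i$ and $y_j$ are comparable.

For fixed $x$ and $i$, the disjoint sets $y_j+\lambda C_t(y_j)$ thus lie in a bounded dilate of the cell at $y_i$, and each has volume comparable to it. There are boundedly many of them. ∎
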